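\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Do}{\mathsf D}
\newcommand{\Up}{\mathsf U}
\newcommand{\ACG}{\mathrm A}
\newcommand{\BCG}{\mathrm B}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\oK}{\overline K}

\begin{document}

\title{Realizing the associahedron and cyclohedron by uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof that the integer points attached by C.~Hohlweg and C.~Lange to the
triangulations of a labelled polygon are the vertices of an associahedron. It uses one
identity for triangles, one identity for quadrilaterals, and an induction on the number of
crossings. The facet inequalities and the whole face lattice are obtained at the same time.
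We deduce the corresponding realizations of the cyclohedron and identify the normal fans
with the cambrian fans of type~$\ACG$ and~$\BCG$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The associahedron goes back to J.~Stasheff's work on homotopy associativity~\cite{stasheff}.
Its faces correspond to the dissections of a convex polygon. The centrally symmetric
dissections correspond in the same way to the faces of the cyclohedron of R.~Bott and
C.~Taubes~\cite{bott_taubes} and R.~Simion~\cite{simion}.

S.~Shnider and S.~Sternberg~\cite{shnider_sternberg} obtained an associahedron by discarding
inequalities of the permutahedron, and J.-L.~Loday~\cite{loday} found a product formula for
its vertices. C.~Hohlweg and C.~Lange~\cite{hohlweg_lange} extended both descriptions to every
oriented Coxeter graph of type~$\ACG$ or~$\BCG$. The normal fans of their polytopes are the
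cambrian fans of N.~Reading~\cite{reading}.

The proof in~\cite{hohlweg_lange} follows the coordinates along sequences of flips and needs
several case distinctions. The simplest self-contained proof that we know in the literature
is due to C.~Lange and V.~Pilaud~\cite[Sec.~1]{lange_pilaud}. They orient the dual tree of a
triangulation, write each sum of coordinates as a signed count over the paths in this tree,
bound the contribution of a path according to its ends, and construct a path for which the
bound is strict. The face lattice is then identified using the fact that the associahedron is
already known to be a polytope. Other approaches set up a larger theory first: C.~Hohlweg,
C.~Lange, and H.~Thomas~\cite{hohlweg_lange_thomas} apply a polytopality criterion to the
cambrian fan, and V.~Pilaud and F.~Santos~\cite{pilaud_santos} use brick polytopes of sorting
networks.

In this article we argue directly on the polygon, without flips, trees or fans. The
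construction and the results are stated in \S\ref{sse:asso} and \S\ref{sse:cyclo}, and
\S\ref{sse:proofs} describes the method and its sources. The proofs are given in
\S\ref{sec:asso} and \S\ref{sec:cyclo}. In \S\ref{sec:remarks} we determine the normal fans.

\medskip
\noindent{\bf N.B.} No result on associahedra is assumed, not even their existence. From
polyhedral theory, the proof of Theorem~\ref{thm:A} uses two basic facts, see~\cite{ziegler}.
A bounded polyhedron is the convex hull of its vertices. Moreover, if $Z(x)$ denotes the set
of defining inequalities that are tight at a point~$x$ of a polyhedron, then the non-empty
faces correspond bijectively to the sets of the form~$Z(x)$, with inclusions reversed: the
face corresponding to~$Z(x)$ is obtained by turning these inequalities into equations.

\subsection{Realizations of the associahedron}\label{sse:asso}

Fix a partition of $[n]=\{1,\dots,n\}$ into a set~$\Do$ of \emph{down} elements and a
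set~$\Up$ of \emph{up} elements. An orientation of the Coxeter graph~$\ACG_{n-1}$, with nodes
$\tau_1,\dots,\tau_{n-1}$, defines such a partition: $1$ and~$n$ are down, and any other~$i$ is
up precisely when $\tau_i$ points to~$\tau_{i-1}$. We allow arbitrary partitions.

Let $P$ be a convex polygon with vertices $0,1,\dots,n+1$ from left to right, with the down
elements on its lower boundary and the up elements on its upper boundary. Thus the
counterclockwise order is: $0$, then $\Do$ increasingly, then $n+1$, then $\Up$ decreasingly.
The labels $0$ and $n+1$ are neither up nor down. A \emph{chord} is a boundary edge or a diagonal
of~$P$, and is written $ab$ with $a<b$. A \emph{dissection} is a set of pairwise non-crossing
diagonals. A \emph{triangulation} is a maximal dissection; it has $n-1$ diagonals.

We recall the coordinates of~\cite{hohlweg_lange}. Let $i\in[n]$. For $j<i$ (resp.\ $j>i$),
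let $\mu_i(j)$ be the length of the boundary path between $i$ and~$j$ whose labels are all at
most~$i$ (resp.\ at least~$i$). The \emph{neighbours} of~$i$ in a triangulation~$T$ are the
vertices joined to~$i$ by a boundary edge or a diagonal of~$T$. Let $p_i$ be the maximum
of~$\mu_i$ over the neighbours smaller than~$i$, and $q_i$ its maximum over the larger ones.
Define $M(T)\in\mathbb Z^n$ by
\[
  M(T)_i:=\begin{cases} p_iq_i &\text{if } i\in\Do,\\
                        n+1-p_iq_i &\text{if } i\in\Up.\end{cases}
\]

The \emph{arc} of a chord $ab$ is the counterclockwise boundary path from $a$ to~$b$. Let
$K(ab)$ be the set of elements of~$[n]$ on this arc, where an endpoint is retained if and only
if it is up. Write $x(K):=\sum_{i\in K}x_i$ for $x\in\R^n$ and $K\subseteq[n]$, and let $H$ be
the hyperplane $x([n])=\binom{n+1}2$. The permutahedron $\Perm(\ACG_{n-1})$ has the vertices
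$M(\sigma):=(\sigma(1),\dots,\sigma(n))$, $\sigma\in S_n$, and its facet inequalities in~$H$
are $x(K)\ge\binom{|K|+1}2$ for $\varnothing\ne K\subsetneq[n]$. We keep those that come from
diagonals:
\[
  Q:=\Bigl\{x\in H \Bigm| x(K(D))\ge\tbinom{|K(D)|+1}2 \text{ for all diagonals $D$ of $P$}\Bigr\}.
\]
For a dissection~$S$, let $F_S$ be the set of points of~$Q$ where equality holds for all
$D\in S$.

\begin{thm}[{\cite[Thm.~1.1 and Prop.~1.3]{hohlweg_lange}}]\label{thm:A}
The polyhedron $Q$ is the convex hull of the points $M(T)$, and is a simple polytope of
dimension $n-1$. The map $S\mapsto F_S$ is an isomorphism from the dissections of~$P$, ordered
by reverse inclusion, to the non-empty faces of~$Q$, and $F_T=\{M(T)\}$ for each
triangulation~$T$. Hence $Q$ is an associahedron with integer vertices.
\end{thm}

\subsection{Realizations of the cyclohedron}\label{sse:cyclo}

Replace $n$ by~$2n$ and set $i^*:=2n+1-i$. The orientations of~$\BCG_n$ correspond to the
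\emph{symmetric} orientations of~$\ACG_{2n-1}$, those for which exactly one of $i$ and~$i^*$
is up whenever $1<i<2n$. A dissection is \emph{centrally symmetric} if it is invariant under
the half-turn when $P$ is redrawn as a regular $(2n+2)$-gon. Set
\[
  H^B:=\{x\in\R^{2n}\mid x_i+x_{i^*}=2n+1 \text{ for all } i\in[2n]\}\subseteq H.
\]
The permutations $\sigma\in S_{2n}$ with $M(\sigma)\in H^B$ form the hyperoctahedral
group~$W_n$, and the convex hull of these points is the permutahedron $\Perm(\BCG_n)$.

\begin{thm}[{\cite[Thm.~1.5 and Prop.~1.6]{hohlweg_lange}}]\label{thm:B}
For a symmetric orientation of~$\ACG_{2n-1}$, the section $Q^B:=Q\cap H^B$ is an
$n$-dimensional polytope whose vertices are the points $M(T)$ with $T$ centrally symmetric.
Its poset of non-empty faces is that of the centrally symmetric dissections under reverse
inclusion, so $Q^B$ is a cyclohedron with integer vertices. It is defined in~$H^B$ by a subset
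of the facet inequalities of $\Perm(\BCG_n)$.
\end{thm}

\subsection{Concerning the method}\label{sse:proofs}

Two choices make the proof short. Firstly, we never add up the coordinates of~$M(T)$. We solve
the equations given by the diagonals of~$T$, and each coordinate of the solution is read off
from a single triangle. Secondly, for two crossing diagonals, the intersection and the union
of their arcs are the arcs of two sides of the quadrilateral that they span. This gives a
four-term inequality, which shows both that crossing diagonals are never simultaneously tight
and that $M(T)$ lies in~$Q$.

For instance, let $n=4$ and $\Up=\{2\}$. The diagonals $23$ and $04$ cross, and $K(23)=\{1,2\}$
and $K(04)=\{1,3\}$ have intersection $K(03)$ and union $K(24)$. Accordingly,
\[
  (x_1+x_2-3)+(x_1+x_3-3)=(x_1-1)+(x_1+x_2+x_3-6)+1.
\]
So the inequality of $04$ holds strictly at the point where those of $T=\{03,23,24\}$ are tight.

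Replacing two sets by their intersection and union is the classical \emph{uncrossing} technique
for submodular functions, see J.~Edmonds~\cite{edmonds}. G.~Rote, F.~Santos, and
I.~Streinu~\cite{rote_santos_streinu} constructed associahedra by showing that tight constraints
cannot cross, and N.~Arkani-Hamed, Y.~Bai, S.~He, and G.~Yan~\cite[Sec.~3.2]{abhy} use a four-term
identity to this end in a setting that corresponds to $\Up=\varnothing$. Once the cambrian fan
has been constructed, our four-term inequalities can be recognized as its wall-crossing
inequalities, compare~\cite[Lem.~2.1]{chapoton_fomin_zelevinsky}
and~\cite{albertin_pilaud_ritter}. What we add is that they can be read off from the arcs for
every labelling, and that an induction on crossings then replaces both the construction of the
fan and the polytopality criterion.

The bound on partial sums used for boundedness and the section by~$H^B$ both appear
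in~\cite{hohlweg_lange}. We treat this section as the fixed set of an involution, as is done for
secondary polytopes in~\cite[Prop.~2.3]{fossas_mccammond}; see~\cite{felikson_tumarkin_yildirim}
for folding in other types.

\section{The associahedron and the proof for Subsection~\ref{sse:asso}}\label{sec:asso}

The \emph{slack} of a set $K\subseteq[n]$ at $x\in H$ is
\[
  s_x(K):=x(K)-\tbinom{|K|+1}2 .
\]
For a chord~$D$ we abbreviate $s_x(D):=s_x(K(D))$. Put $\oK:=[n]\setminus K$ and
$\bar x_i:=n+1-x_i$. Expanding the binomial coefficients gives, for $x\in H$,
\begin{align}
  s_x(K)+s_x(L)&=s_x(K\cap L)+s_x(K\cup L)+|K\setminus L|\,|L\setminus K|,\label{eq:modular}\\
  s_{\bar x}(\oK)&=s_x(K).\label{eq:complement}
\end{align}

The complement $\oK(ab)$ of $K(ab)$ is given by the mirror image of the rule for $K(ab)$: walk
clockwise from $a$ to~$b$, and retain an endpoint if and only if it is down. In particular,
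$K(D)=\varnothing$ for a lower boundary edge and $K(D)=[n]$ for an upper one, so \emph{boundary
edges have slack zero everywhere on~$H$}. Finally, the order of the labels on~$P$ shows:
\begin{equation}\label{eq:between}
  \text{if $a<i<b$, then $i$ lies on the arc of $ab$ if and only if $i$ is down.}
\end{equation}

\begin{lem}[Triangles]\label{lem:triangle}
Let $T$ be a triangulation. The $n$ linear forms $x([n])$ and $x(K(D))$, $D\in T$, are
independent, and $M(T)$ is the unique point $x\in H$ with $s_x(D)=0$ for all $D\in T$.
\end{lem}

\begin{proof}
Fix $i\in[n]$. Walking around~$P$ from~$i$ in the appropriate direction, we meet first the
smaller labels, with $\mu_i$ increasing, and then the larger labels, with $\mu_i$ decreasing.
So the neighbours $a<i$ and $b>i$ with $\mu_i(a)=p_i$ and $\mu_i(b)=q_i$ are consecutive
neighbours of~$i$, and $a,i,b$ form a triangle of~$T$.

If $i$ is down, the arc of $ab$ consists of the arcs of $ai$ and~$ib$, which have lengths $p_i$
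and~$q_i$. Hence
\begin{equation}\label{eq:triangle}
  K(ab)=K(ai)\sqcup\{i\}\sqcup K(ib),\qquad |K(ai)|=p_i-1,\qquad |K(ib)|=q_i-1.
\end{equation}
Indeed, $K(ai)$ is the set of inner vertices of its arc, with $0$ replaced by~$a$ if $a$ is up,
and $K(ib)$ is the set of inner vertices of its arc, with $n+1$ replaced by~$b$ if $b$ is up.
By mirror symmetry, \eqref{eq:triangle} holds with $\oK$ in place of~$K$ if $i$ is up.

In both cases $x_i$ is a linear combination of our $n$ forms. As $i$ was arbitrary, they form a
basis, and the equations have a unique solution~$x$. At this point the three sides of the
triangle have slack zero. If $i$ is down, \eqref{eq:triangle} gives
\[
  x_i=\tbinom{p_i+q_i}2-\tbinom{p_i}2-\tbinom{q_i}2=p_iq_i.
\]
If $i$ is up, \eqref{eq:complement} and the same computation give $\bar x_i=p_iq_i$.
\end{proof}

\begin{lem}[Quadrilaterals]\label{lem:quadrilateral}
If two diagonals $D$ and $D'$ cross, then the quadrilateral that they span has sides $E$
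and~$E'$ such that
\[
  s_x(D)+s_x(D')>s_x(E)+s_x(E')\qquad\text{for all } x\in H.
\]
\end{lem}

\begin{proof}
Write $D=ab$ and $D'=cd$. After exchanging $D$ and~$D'$ if necessary, the counterclockwise order
is $a,c,b,d$. The crossing point lies to the right of $a$ and~$c$ and to the left of $b$ and~$d$,
so $c<b$ and $a<d$. The arcs of $E:=cb$ and $E':=ad$ are therefore the intersection and the union
of the arcs of $D$ and~$D'$. The rule for retaining an endpoint depends only on that endpoint.
So, with $K:=K(D)$ and $L:=K(D')$,
\[
  K(E)=K\cap L\qquad\text{and}\qquad K(E')=K\cup L.
\]
By~\eqref{eq:between}, $c$ is down if $a<c$, and $a$ is up if $c<a$; thus
$\max(a,c)\in K\setminus L$. Likewise $b$ is down if $b<d$, and $d$ is up if $d<b$; thus
$\min(b,d)\in L\setminus K$. Now apply~\eqref{eq:modular}.
\end{proof}

\begin{prop}\label{prop:positive}
Let $T$ be a triangulation and $x=M(T)$. Then $s_x(D)>0$ for every diagonal $D\notin T$.
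\end{prop}

\begin{proof}
We use induction on the number of diagonals of~$T$ crossed by a chord~$D$. If there are none, then
$D$ is a boundary edge or belongs to~$T$, and $s_x(D)=0$. Otherwise, choose $D'\in T$
crossing~$D$, and take $E$ and~$E'$ from Lemma~\ref{lem:quadrilateral}.

A diagonal of~$P$ that crosses $E$ enters the triangle bounded by $E$, $D$, and~$D'$, and must
leave it across $D$ or~$D'$. Since no diagonal of~$T$ crosses~$D'$, each diagonal of~$T$ that
crosses~$E$ also crosses~$D$. Moreover, $D'$ crosses $D$ but not~$E$. Hence $E$, and likewise~$E'$,
has fewer crossings than~$D$, and by induction
\[
  s_x(D)=s_x(D)+s_x(D')>s_x(E)+s_x(E')\ge0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

For $x\in Q$, let $Z(x)$ be the set of diagonals with slack zero. All chords have non-negative
slack at~$x$, so $Z(x)$ is a dissection by Lemma~\ref{lem:quadrilateral}.

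Conversely, let $S$ be a dissection and choose a triangulation $T\supseteq S$. By
Lemma~\ref{lem:triangle} and Proposition~\ref{prop:positive}, we have $M(T)\in Q$ and
$Z(M(T))=T$. By the independence in Lemma~\ref{lem:triangle}, we can move $M(T)$ slightly
within~$H$ so that the slacks of~$S$ stay zero and those of $T\setminus S$ become positive. This
yields $x\in Q$ with $Z(x)=S$.

So the sets $Z(x)$ are exactly the dissections, and $S\mapsto F_S$ is the asserted isomorphism.
The vertices of~$Q$ are the points~$M(T)$, and each lies on $n-1$ facets. The case $S=\varnothing$
shows that $\dim Q=n-1$.

It remains to see that $Q$ is bounded. For $1\le i<n$, let $a$ be the largest element of
$\Up\cup\{0\}$ with $a\le i$, and $b$ the smallest element of $\Do\cup\{n+1\}$ with $b>i$. Then
$K(ab)=[i]$. Exchanging $\Up$ and $\Do$ in this choice gives a chord with $\oK=[i]$. Thus every
partial sum $x_1+\dots+x_i$ is bounded from both sides on~$Q$.\qed

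\section{The cyclohedron and the proof for Subsection~\ref{sse:cyclo}}\label{sec:cyclo}

Fix a symmetric orientation of~$\ACG_{2n-1}$. The convention that both $1$ and $2n$ are down hides
the symmetry, so we interchange the labels of the adjacent vertices $2n$ and $2n+1$. This gives
the labelling in which $2n$ is up. It changes neither the arc of a diagonal~$D$ nor the set $K(D)$:
in both labellings, $2n\in K(D)$ if and only if the arc contains the edge between these two
vertices. Hence $Q$ is unchanged, and so is each point~$M(T)$, by Lemma~\ref{lem:triangle}.

With the new labels we have $\Up=\Do^*$, and the half-turn is the map $i\mapsto i^*$ on all
vertices. We write $D^*$ and $S^*$ for the images of a diagonal and of a dissection. Define an
affine involution~$\rho$ of~$H$ by
\[
  \rho(x)_i:=\bar x_{i^*}=2n+1-x_{i^*}.
\]
Its fixed set is~$H^B$.

\begin{lem}\label{lem:involution}
For all $x\in H$ and all diagonals~$D$ we have $s_{\rho(x)}(D^*)=s_x(D)$. Consequently,
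$\rho(Q)=Q$ and $Z(\rho(x))=Z(x)^*$ for $x\in Q$.
\end{lem}

\begin{proof}
If $D=ab$, then $D^*=b^*a^*$, and the arc of~$D^*$ is the image of the counterclockwise path
from $b$ to~$a$. Since the half-turn exchanges up and down elements, $K(D^*)=\oK(D)^*$.
By~\eqref{eq:complement}, we get $s_{\rho(x)}(D^*)=s_{\bar x}(\oK(D))=s_x(D)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

If $x\in Q^B$, then the dissection $Z(x)$ is centrally symmetric by Lemma~\ref{lem:involution}.
Conversely, let $S=S^*$ be a dissection and choose $x\in Q$ with $Z(x)=S$. Then also
$Z(\rho(x))=S$, so the midpoint~$y$ of $x$ and $\rho(x)$ lies in~$Q^B$ and satisfies $Z(y)=S$.
This gives the face poset of~$Q^B$, and $S=\varnothing$ gives $\dim Q^B=\dim H^B=n$.

A maximal centrally symmetric dissection is a triangulation. Indeed, a cell with more than three
vertices is either invariant under the half-turn, and we may add a diameter, or it is not, and
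we may add one of its diagonals together with the image of that diagonal. So the vertices
of~$Q^B$ are the points $M(T)$ with $T=T^*$.

In the coordinates $x_i-n-\frac12$, $i\in[n]$, the polytope $\Perm(\BCG_n)$ is the convex hull of
the signed permutations of $(\frac12,\frac32,\dots,n-\frac12)$, whose facet normals are the
non-zero vectors in $\{0,\pm1\}^n$. Its facet inequalities are thus $s_x(K)\ge0$ for
$K\ne\varnothing$ with $K\cap K^*=\varnothing$. By Lemma~\ref{lem:involution}, the diagonals $D$
and~$D^*$ give the same inequality on~$H^B$. One of them, say~$D$, has an arc covering at most
half of the boundary. Two opposite vertices on this arc can only be its endpoints, and they are
not both up. Hence $K(D)\cap K(D)^*=\varnothing$. Finally, $K(D)\neq\varnothing$ since $D$ defines
a facet of~$Q$.\qed

\section{Remarks}\label{sec:remarks}

\subsection{On normal fans}

For $\sigma\in S_n$ and $0\le k\le n$, put $I_k:=\sigma^{-1}([k])$. Let $\pi_k$ be the path of
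chords from $0$ to $n+1$ that visits $(\Do\setminus I_k)\cup(\Up\cap I_k)$ in increasing order.
These paths sweep~$P$ from its lower to its upper boundary, one triangle at a time, so their
diagonals form a triangulation~$\Phi(\sigma)$. The \emph{cambrian fan} of type~$\ACG$ is obtained
by merging the normal cones of $\Perm(\ACG_{n-1})$ at the vertices $M(\sigma)$ along the fibres
of~$\Phi$. For a symmetric orientation, the cambrian fan of type~$\BCG$ is obtained in the same
way from $\Perm(\BCG_n)$ and the restriction of~$\Phi$ to~$W_n$, see~\cite{reading}.

\begin{prop}[{\cite[Sec.~4.1]{hohlweg_lange}}]
The normal fans of $Q$ and $Q^B$ are the cambrian fans of type~$\ACG$ and~$\BCG$.
\end{prop}

\begin{proof}
We use inner normal cones. The normal cone $C(\sigma)$ of $\Perm(\ACG_{n-1})$ at $M(\sigma)$ is
generated by the forms $x(I_k)$ and $\pm x([n])$. We have
\[
  \sum_{D\in\pi_k}x(K(D))=x(I_k)+|I_k\cap\Up|\;x([n]).
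\]
Indeed, both sides vanish for $k=0$. By~\eqref{eq:triangle} and its mirror image, deleting a down
element~$i$ from the path adds $x_i$ to the left side, and inserting an up element~$i$ adds
$x_i+x([n])$. Each summand on the left is minimized over~$Q$ at $M(\Phi(\sigma))$, hence so is
$x(I_k)$. Therefore $C(\sigma)$ is contained in the normal cone of~$Q$ at $M(\Phi(\sigma))$. The
cones $C(\sigma)$ cover the space of linear forms, and an interior point of the normal cone at
$M(T)$ lies in the normal cone of no other vertex. So this cone is the union of the $C(\sigma)$
with $\Phi(\sigma)=T$.

In type~$\BCG$, represent the linear functions on~$H^B$, up to constants, by the forms
$\sum_i c_ix_i$ with $c_{i^*}=-c_i$. These are invariant under~$\rho$. For $\sigma\in W_n$, those
lying in $C(\sigma)$ make up the normal cone of $\Perm(\BCG_n)$ at $M(\sigma)$. The form with
$c_i=n+\frac12-\sigma(i)$ is interior to $C(\sigma)$, so $M(\Phi(\sigma))$ is its unique minimizer
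on~$Q$. This point is therefore fixed by~$\rho$ and is a vertex of~$Q^B$. It follows that the
normal cone of $\Perm(\BCG_n)$ at $M(\sigma)$ is contained in that of~$Q^B$ at $M(\Phi(\sigma))$,
and we conclude as before.
\end{proof}

\subsection{On other right-hand sides}

In \S\ref{sec:asso}, the exact values $\binom{|K|+1}2$ matter only for the formula for the
coordinates. Replace them, in the definitions of $H$ and~$Q$, by any function $f(K)$ with
$f(\varnothing)=0$ and
\[
  f(K)+f(L)<f(K\cap L)+f(K\cup L)\qquad\text{whenever } K\not\subseteq L \text{ and } L\not\subseteq K,
\]
and define $M(T)$ as the solution of the equations in Lemma~\ref{lem:triangle}. This inequality
takes the place of~\eqref{eq:modular} in Lemma~\ref{lem:quadrilateral}, and the rest of the proof
of Theorem~\ref{thm:A} is unchanged. We thereby recover the cambrian case of a theorem of
D.~Albertin, V.~Pilaud, and J.~Ritter~\cite[Thm.~1\,(ii)]{albertin_pilaud_ritter}.

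\end{document}
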